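\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Transonic Flows Past Wedges up to the Detachment Angle\\ for the Full Euler Equations}
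\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady attached transonic shocks for the two-dimensional full Euler equations are constructed and classified near every subsonic state of the shock polar, including the detachment point. The perturbations of the upstream flow and of the wedge need not decay, and the solutions are only assumed to be uniformly close to the background. Away from the detachment point there is exactly one solution, and the optimal exponents at the vertex and at infinity are determined. At the detachment point there is a sharp threshold for the inclination of the wedge. Above it no such solution exists. Below it the solutions form an arc, whose end points are a weak and a strong shock and whose other members are weak at the vertex and strong at infinity. For convergent data at the critical angle, one solution decays algebraically and all others decay like $1/\log|\xx|$. The proofs reduce the free boundary problem to a Cauchy--Riemann system with memory on a strip and, at detachment, to a concave scalar recursion.

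\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 35R35, 35M12, 76H05, 76L05, 35B32, 35B40.

\noindent
\emph{Keywords:} Transonic shock, wedge, full Euler equations, free boundary, detachment angle, uniqueness, bifurcation, optimal decay rate.
\end{abstract}

\section{Introduction}

This paper deals with steady transonic shocks attached to a curved wedge in two-dimensional full Euler flow, up to and including the detachment angle. For a uniform supersonic stream and a straight wedge, the shock polar offers two attached shocks, one weak and one strong. They approach each other as the wedge is opened, coincide at the detachment angle, and cease to exist beyond it. The downstream state is subsonic between the sonic point $\mathsf S$ of the polar and the normal shock $\mathsf H$. The detachment point $\mathsf T$ divides this part into the arc $\mathsf{TS}$ of weak transonic shocks and the arc $\mathsf{TH}$ of strong ones. Which of these flows occur is a classical question; see Courant--Friedrichs \cite[\S123]{CF}.

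On the two open arcs, structural stability is well understood. S.~Chen--Fang \cite{SCF} treated strong shocks for potential flow. For the full Euler equations, Fang \cite{Fang} worked in weighted Sobolev spaces with a uniform Bernoulli constant, Yin--Zhou \cite{YZ} treated sharp wedges, and Chen--Chen--Feldman \cite{CCF1} treated weak shocks. The result closest to ours is Chen--Chen--Feldman \cite{CCF}. There both open arcs are covered for decaying perturbations. The decay rate is $|\xx|^{-1-\beta}$ on $\mathsf{TS}$ and $|\xx|^{-\beta}$ on $\mathsf{TH}$ for some small $\beta>0$, and uniqueness holds in a small ball of a weighted $C^{2,\alpha}$ space. For potential flow, G.-Q.~Chen--Fang \cite{GCF} obtained stability for a range of weights that includes the scale-invariant ones, at every transonic state except $\mathsf T$; see also \cite{CCX} for three-dimensional wedges.

Among related works, Fang--Liu--Yuan \cite{FLY} proved uniqueness of the straight shocks on a straight wedge, without smallness, under conditions at the vertex and at infinity; see also \cite{FX}. For potential flow, Lai \cite{Lai} recently constructed local solutions at the sonic point, and detached shocks were constructed by Bae--Xiang \cite{BX} and Elling \cite{Ell}. We know of no existence theory for perturbed attached shocks at $\mathsf T$. The obstacle is that the linearized problem there has a bounded kernel, and bounded data produce unbounded solutions.

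Our purpose is to give a complete local theory on the whole subsonic part of the polar. Away from $\mathsf T$, we remove the decay assumption of \cite{CCF}, prove uniqueness among all classical solutions that are uniformly close to the background, and replace the small exponents by the optimal ones. At $\mathsf T$, we obtain a necessary and sufficient condition for existence and describe all solutions. One consequence concerns a uniform stream and a wedge close to the straight critical one. If the inclination of the wedge nowhere exceeds the detachment angle, an attached transonic shock exists. For a convex wedge this condition is also necessary.

More precisely, we use Lagrangian coordinates and the elliptic system for the pressure and the flow angle, as in \cite{SC,Fang,CCF}. In logarithmic polar coordinates this becomes a perturbed Cauchy--Riemann system on a strip. We solve it by contraction in uniformly local Sobolev spaces. At $\mathsf T$ we truncate the nonlinearity and prescribe the mean pressure on one cross-section. The mean pressure on the next cross-section is then an increasing and concave function of the prescribed one, and the flows correspond to the small orbits of this recursion.

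The feature particular to the full Euler equations is memory. The entropy at a point is created where its streamline crosses the shock. In the logarithmic variable this is a delay, which becomes infinite at the wedge. Each use of an exponential weight therefore costs a negative power of the distance to the wedge. We pay for it by lowering the Sobolev exponent.

Several ideas are borrowed. The exponents in Theorem \ref{thm1} are the corner eigenvalues in the sense of Kondrat'ev \cite{Kon}; singularities of this kind at the vertex appear in the formal hodograph analysis of Guderley \cite{Gud}. Treating an elliptic problem on a strip as a dynamical system goes back to Kirchg\"assner \cite{Kir} and Mielke \cite{Mie}. The threshold picture in Theorem \ref{thm2} is the nonautonomous saddle-node pattern known for concave scalar differential equations; see Longo--N\'u\~nez--Obaya \cite{LNO}. The versions needed here are proved below.

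In \S\ref{s2} we formulate the problem and state the theorems. In \S\ref{s3} the problem is transferred to the strip. The linear and nonlinear estimates are given in \S\ref{s4} and \S\ref{s5}. In \S\ref{s6} we treat the states other than $\mathsf T$. In \S\ref{s7} the recursion at $\mathsf T$ is constructed. It is used in \S\ref{s8} to classify the solutions and in \S\ref{s9} to find their asymptotic behavior.

\section{Mathematical Setup and the Main Theorems}\label{s2}

For $U=(\uu,p,\rho)$ and $\gamma>1$, the steady Euler equations are
\begin{equation}\label{euler}
\nabla\cdot(\rho\uu)=0,\qquad \nabla\cdot(\rho\uu\otimes\uu)+\nabla p=0,\qquad \nabla\cdot(\rho\uu B)=0,
\end{equation}
where $B=\frac12|\uu|^2+\frac{\gamma p}{(\gamma-1)\rho}$. We write $\uu=u(\cos\theta,\sin\theta)$, $S=p/\rho^\gamma$, and $M^2=\rho u^2/(\gamma p)$. The stream function $\psi$ is defined by $\nabla\psi=(-\rho u_2,\rho u_1)$ and $\psi(\OO)=0$, where $\OO$ is the vertex.

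Fix a constant supersonic state $U_0^-$ and a subsonic state $U_0^+$ on its shock polar. We rotate the plane so that $U_0^+=(u_0,0,p_0,\rho_0)$. The background wedge is then the positive $x_1$-axis, and the background shock is $\cS_0=\{x_1=k_0x_2,\ x_2>0\}$ with $k_0\ge0$. The upstream velocity has a positive first component.

The deflection $\Theta(p)$ across a shock with upstream state $U_0^-$ is given by (see \cite{CF})
\[
\tan\Theta=\frac{s}{s_1-s}\sqrt{\frac{s_2-s}{s+s_3}},\qquad s=\frac{p}{p_0^-}-1\in(0,s_2],
\]
where $s_1=\gamma(M_0^-)^2$, $s_3=\frac{2\gamma}{\gamma+1}$, and $s_2=s_3((M_0^-)^2-1)<s_1$. Logarithmic differentiation shows that $\Theta'$ is a positive multiple of the quadratic
$2s_1(s_2-s)(s+s_3)-(s_2+s_3)s(s_1-s)$, which is positive at $0$ and negative at $s_2$. Hence $\Theta$ has exactly one critical point. This is $\mathsf T$, and $\Theta''<0$ there.

Let $m=\sqrt{1-M_0^2}$, where $M_0$ is the Mach number of $U_0^+$. Define $\omega\in(0,\frac\pi2]$, $\chi\in[0,\pi)$, and two exponents by
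\begin{equation}\label{expo}
\cot\omega=\frac{k_0}{m},\qquad \tan\chi=\frac{\rho_0u_0^2}{m}\,\Theta'(p_0),\qquad
\alpha_*=\frac{\chi}{\omega},\qquad \beta_*=\frac{\pi-\chi}{\omega},
\end{equation}
with $\chi=\frac\pi2$ at $\mathsf H$. Thus $0<\chi<\frac\pi2$ on $\mathsf{TS}$, $\frac\pi2<\chi<\pi$ on $\mathsf{TH}$, and $\chi=0$ at $\mathsf T$.

The upstream flow $U^-$ is a given solution of \eqref{euler} in a fixed open convex sector $\Omega^-\supset\cS_0$ with vertex $\OO$. The wedge is $\cW=\{x_2=b(x_1),\ x_1>0\}$ with $b(0)=0$, and $\vartheta=\arctan b'\in C^1(0,\infty)$ is its inclination. For functions on $\Omega^-$ or on $(0,\infty)$, put
\[
[f]_{j,\mu}=\sup_x\sum_{i=0}^j|x|^{i-\mu}|D^if(x)|.
\]
The norms with $\mu=0$ are invariant under dilations and require no limit at the vertex or at infinity. Convergence at these two ends is measured by
\[
N_0(\alpha)=[U^--U^-(\OO)]_{1,\alpha}+[\vartheta-\vartheta(0)]_{1,\alpha},\qquad
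N_\infty(\beta)=[U^--U_0^-]_{1,-\beta}+[\vartheta]_{1,-\beta}.
\]

\begin{problem}[Free Boundary Problem]
Find a shock $\cS=\{x_1=\sigma(x_2),\ x_2>0\}$, with $\sigma\in C^1(0,\infty)$ and $\sigma(0+)=0$, and a flow $U$ in the downstream region $\Omega$ between $\cS$ and $\cW$, such that
\begin{enumerate}
\item[\rm(i)] $U\in C^1(\Omega)\cap C(\Omega\cup\cS)$ satisfies \eqref{euler};
\item[\rm(ii)] $p$ and $\theta$ extend continuously to $\cW$, and $\tan\theta=b'$ there;
\item[\rm(iii)] $U^-$ and $U$ satisfy the Rankine--Hugoniot conditions on $\cS$.
\end{enumerate}
A solution is called \emph{admissible} if
\[
\|(U,\sigma)\|:=\sup_\Omega|U-U_0^+|+\sup|\sigma'-k_0|\le\delta_0 .
\]
\end{problem}

Here $\delta_0>0$ is a small constant, fixed in \S\ref{s5}, that depends only on the background. Admissible solutions are subsonic and satisfy the entropy condition. Nothing is assumed about their derivatives near the boundary, or about limits at $\OO$ or at infinity. We let $U^\infty(\psi)$ be the state with $p=p_0$ and $\theta=0$ that has the values of $S$ and $B$ carried by the streamline $\psi$. The positive constants $C$, $c$, $\ve_0$, $\tau_0$ depend only on the background, and on $\alpha,\beta$ in statements where these occur.

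\begin{theorem}[Away from detachment]\label{thm1}
Let $U_0^+$ be any subsonic state of the polar other than $\mathsf T$, and let
$\ve:=[U^--U_0^-]_{2,0}+[\vartheta]_{1,0}\le\ve_0$.
\begin{enumerate}
\item[\rm(i)] There is exactly one admissible solution, and $\|(U,\sigma)\|\le C\ve$.
\item[\rm(ii)] If $0<\beta<\beta_*$ and $N_\infty(\beta)<\infty$, then
\begin{equation}\label{decay}
|\xx|^\beta|U(\xx)-U^\infty(\psi(\xx))|+\psi^\beta|U^\infty(\psi)-U_0^+|+x_2^\beta|\sigma'(x_2)-k_0|\le CN_\infty(\beta).
\end{equation}
\item[\rm(iii)] If $0<\alpha<\alpha_*$ and $N_0(\alpha)<\infty$, then $p$, $\theta$, $\sigma'$ have limits at the vertex, and
\[
|\xx|^{-\alpha}\big(|p(\xx)-p(\OO)|+|\theta(\xx)-\vartheta(0)|\big)+x_2^{-\alpha}|\sigma'(x_2)-\sigma'(0)|\le CN_0(\alpha).
\]
\item[\rm(iv)] Both exponents are optimal. Let $U^-\equiv U_0^-$ and $\vartheta=s\vartheta_1$, where $0\le\vartheta_1\in C_c^\infty(0,\infty)$ and $\vartheta_1\not\equiv0$. For all small $s>0$,
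\[
\limsup_{|\xx|\to\infty}|\xx|^{\beta_*}(|p-p_0|+|\theta|)>0,\qquad
\limsup_{\xx\to\OO}|\xx|^{-\alpha_*}(|p-p_0|+|\theta|)>0 .
\]
\end{enumerate}
\end{theorem}

At $\mathsf T$ we consider the family of wedges with inclination $\vartheta+\tau$, where $\tau$ is a constant. We write $p_\cW(x_1)=p(x_1,b(x_1))$ for the pressure on the wedge.

\begin{theorem}[Main Theorem: the detachment point]\label{thm2}
Let $U_0^+=\mathsf T$ and $\ve:=[U^--U_0^-]_{3,0}+[\vartheta]_{1,0}\le\ve_0$. There is a number $\tau_*=\tau_*(U^-,\vartheta)$, with $|\tau_*|\le C\ve<\tau_0$, such that the following holds for $|\tau|\le\tau_0$.
\begin{enumerate}
\item[\rm(i)] An admissible solution exists if and only if $\tau\le\tau_*$. Every admissible solution satisfies $\|(U,\sigma)\|\le C\sqrt{\ve+|\tau|}$.
\item[\rm(ii)] For $\tau\le\tau_*$, the functions $p_\cW$ of distinct admissible solutions are strictly ordered, and $p_\cW(1)$ maps the set of admissible solutions bijectively onto a compact interval. We call the solutions at its lower and upper ends \emph{weak} and \emph{strong}, and denote their wedge pressures by $p^{\rm w}_\cW$ and $p^{\rm s}_\cW$.
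\item[\rm(iii)] For $\tau<\tau_*$, put $\nu=c(\tau_*-\tau)$. Then $p^{\rm s}_\cW-p^{\rm w}_\cW\ge\nu$ everywhere, and every other admissible solution satisfies
\[
p_\cW-p^{\rm w}_\cW=O(x_1^{\nu})\quad\text{as }x_1\to0,\qquad
p^{\rm s}_\cW-p_\cW=O(x_1^{-\nu})\quad\text{as }x_1\to\infty .
\]
\item[\rm(iv)] If $U^-\equiv U_0^-$, then $\tau_*\ge-\sup\vartheta$. Equality holds if, in addition, $\vartheta\to\sup\vartheta$ and $x_1\vartheta'\to0$ as $x_1\to0$. In particular, it holds if $\vartheta\in C^1([0,\infty))$ is nonincreasing.
\end{enumerate}
\end{theorem}

For data that converge at both ends, as in \cite{CCF}, more can be said. Let $\theta^{\rm d}$ be the largest flow angle behind a shock with upstream state $U^-(\OO)$. We call $\mathfrak m=\theta^{\rm d}-\vartheta(0)$ the margin at the vertex.

\begin{theorem}[Asymptotics at the detachment point]\label{thm3}
In Theorem \ref{thm2}, let $\tau=0$, $0<\alpha<1$, $0<\beta<\pi/\omega$, and $\ve_1:=\ve+N_0(\alpha)+N_\infty(\beta)\le\ve_0$.
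\begin{enumerate}
\item[\rm(i)] If $\mathfrak m<0$, there is no admissible solution. If $\mathfrak m>C\ve_1^2$, there is a continuum of them.
\item[\rm(ii)] Whenever admissible solutions exist, the weak one satisfies \eqref{decay}, and every other one satisfies
\[
\lim_{|\xx|\to\infty}(p(\xx)-p_0)\log|\xx|=\frac{2\omega m}{\rho_0u_0^2\,|\Theta''(p_0)|}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The data in \cite[Theorem 2.1]{CCF} satisfy the hypotheses of Theorem \ref{thm1}, and the solutions constructed there are admissible. They therefore coincide with ours and keep the weighted $C^{2,\alpha}$ bounds of \cite{CCF}, which we do not reprove. Our own derivative estimates for $(p,\theta)$ are in scaled $W^{1,q}$ norms. Note that $\beta_*>\frac{\pi}{2\omega}>1$ on $\mathsf{TS}$, and that $\beta_*\to\infty$ at $\mathsf S$.
\end{remark}

\begin{remark}
Non-existence refers to admissible solutions. We do not construct the detached flows expected for $\tau>\tau_*$, and the sonic point is not treated.
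\end{remark}

\section{The Problem in Lagrangian Coordinates}\label{s3}

In this section we rewrite the problem on a strip. We treat all cases together, with $\tau=0$ away from $\mathsf T$, and put $\bar\ve=\ve+|\tau|$.

\subsection{The equations}
Let $y_1=x_1$ and $y_2=m\psi/(\rho_0u_0)$. A map on a convex sector whose differential is uniformly close to a fixed invertible matrix is bi-Lipschitz. Its image is the region bounded by the images of the two sides. This applies to the upstream map $\xx\mapsto\mathbf y$ on $\Omega^-$. It also applies to the downstream map of an admissible solution, once $\Omega$ is identified with a quadrant by $(x_1-\sigma(x_2),x_2-b(x_1))$; here we take $\sigma=k_0x_2$ and $b=0$ for negative arguments.

The slip condition gives $\psi=0$ on $\cW$. By conservation of mass, the two stream functions agree on $\cS$. So $\Omega$ becomes $\{y_2>0,\ y_1>\hat\sigma(y_2)\}$, where
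\begin{equation}\label{slope}
\hat\sigma'=\frac{\rho_0u_0}{m}\,\frac{\sigma'}{\jmath},\qquad \jmath=\rho(u_1-\sigma'u_2),
\end{equation}
and $\jmath$ has the same value on both sides of the shock. In the background, $\hat\sigma'=k_1:=\cot\omega$.

For $C^1$ flows with $u_1>0$, system \eqref{euler} is equivalent to (cf.\ \cite[\S\S3--4]{CCF})
\begin{equation}\label{lag}
\Big(\frac1{\rho u_1}\Big)_{y_1}=(\tan\theta)_\psi,\qquad (u_2)_{y_1}+p_\psi=0,\qquad S_{y_1}=B_{y_1}=0 .
\end{equation}
At fixed $(S,B)$ we have $\partial_pu=-\frac1{\rho u}$ and $\partial_p\frac1{\rho u}=\frac{1-M^2}{\rho^2u^3}$. The first two equations thus read
\[
\theta_\psi=\frac{\sin\theta}{\rho u}\theta_{y_1}+\frac{(1-M^2)\cos\theta}{\rho^2u^3}p_{y_1},\qquad
p_\psi=\frac{\sin\theta}{\rho u}p_{y_1}-u\cos\theta\,\theta_{y_1}.
\]
In terms of
\[
F=P+i\theta,\qquad P=\frac{m(p-p_0)}{\rho_0u_0^2},
\]
they take the form $F_{y_1}+iF_{y_2}=\cA_0(F,S,B)F_{y_1}$. The coefficient $\cA_0$ is a real-linear map that depends smoothly on its arguments and vanishes at the background state.

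\subsection{The shock conditions}
Let $V=U^--U_0^-$ at a point of the shock. The Rankine--Hugoniot conditions determine the downstream state near $U_0^+$ as a smooth function of $V$ and the slope $\sigma'$. At the background, $\partial F/\partial\sigma'$ is a nonzero real multiple of $e^{i\chi}$. Indeed, the oblique shock relations give $\partial p/\partial\sigma'\ne0$ except at $\mathsf H$, and $\partial\theta/\partial\sigma'\ne0$ at $\mathsf H$. Hence
\[
\xi=\Re(e^{-i\chi}F)
\]
may replace $\sigma'$ as the parameter. The shock conditions then say that $\sigma'$, $S$, $B$ are given smooth functions of $Z=(\xi,V)$, and that
\[
\Im(e^{-i\chi}F)=H(\xi,V),\qquad \hat\sigma'-k_1=J(\xi,V).
\]
Here $H$ and $J$ are smooth, and $H(0,0)=H_\xi(0,0)=J(0,0)=0$.

\subsection{Reduction to a strip}
Define $(t,\phi)$ and $d(t)$ by
\[
y_1-\hat\sigma(y_2)+k_1y_2+iy_2=e^{t+i\phi},\qquad
d(t)=\frac{\hat\sigma(y_2)}{y_2}-k_1\quad\text{at }y_2=e^t\sin\omega .
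\]
The domain becomes $\Sigma=\R\times(0,\omega)$, with the wedge at $\phi=0$ and the shock at $\phi=\omega$. We have $|\xx|\asymp e^t$ in general, $x_1=e^t$ on the wedge, and $d'+d=\hat\sigma'-k_1$. Put $g(t)=\vartheta(e^t)+\tau$.

Let $\cV(t,d)$ be the value of $U^--U_0^-$ at the point with upstream Lagrangian coordinates $e^t\sin\omega\,(k_1+d,1)$. It is defined for $|d|\le d_0$, with $d_0>0$ fixed. By the chain rule, $\|\cV\|_{C^2}\le C\ve$, and $\|\cV\|_{C^3}\le C\ve$ in the setting of Theorem \ref{thm2}. For every constant $V_*$,
\begin{equation}\label{Vw}
|\cV-V_*|+|\nabla\cV|\le Ce^{\mu t}\,[U^--U_0^--V_*]_{1,\mu}.
\end{equation}

The streamline through $(t,\phi)$ meets the shock at $t-\ell(\phi)$, where $\ell(\phi)=\log(\sin\omega/\sin\phi)$. Note that $1\le e^{\ell}\le C/\phi$. Write
\[
V(t)=\cV(t,d(t)),\qquad Z(t)=(\xi(t,\omega),V(t)),\qquad Z^\flat(t,\phi)=Z(t-\ell(\phi)).
\]
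In the new variables the elliptic system is
\[
F_t+iF_\phi=e^{-i\phi}\big(\cA_0+i(\hat\sigma'-k_1)\big)(\cos\phi\,F_t-\sin\phi\,F_\phi),
\]
where $S$, $B$, $\hat\sigma'$ are functions of $Z^\flat$. We arrive at the problem
\begin{equation}\label{strip}
\begin{cases}
F_t+iF_\phi=\cA(\phi,F,Z^\flat)\nabla F&\text{in }\Sigma,\\
\Im F=g&\text{on }\phi=0,\\
\Im(e^{-i\chi}F)=H(\xi,V)&\text{on }\phi=\omega,\\
d'+d=J(Z)&\text{on }\R,
\end{cases}
\end{equation}
with $\cA$ smooth and $\cA(\phi,0,0)=0$. From now on $\nabla=(\partial_t,\partial_\phi)$.

\begin{lemma}\label{equiv}
Every admissible solution gives a solution of \eqref{strip} with $F\in C(\overline\Sigma)\cap C^1(\Sigma)$ and $|F|+|d|\le C\delta_0$. Conversely, let $(F,d)$ solve \eqref{strip}, with $F\in C(\overline\Sigma)\cap C^1(\R\times(0,\omega])$ and $\sup(|F|+|d|)$ small. Then it comes from exactly one solution of the free boundary problem, and $\|(U,\sigma)\|\le C(\sup|F|+\ve)$.
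\end{lemma}

\begin{proof}
The first assertion was just derived. For the converse, $d$ determines $\hat\sigma$, and $Z$ determines $S(y_2)$ and $B(y_2)$. Together with $F$ these give a $C^1$ solution $U$ of \eqref{lag}, whose trace on the shock is the Rankine--Hugoniot state.

By \eqref{lag}, the form $\tan\theta\,dy_1+(\rho u_1)^{-1}d\psi$ is closed. Let $x_2$ be its primitive that vanishes at the vertex. The map $\mathbf y\mapsto\xx$ is bi-Lipschitz, and it takes $\{y_2=0\}$ to $\cW$. By \eqref{slope}, along the shock we have $dx_2/dy_2=\rho_0u_0/(m\jmath)$, whether we use the upstream or the downstream state. So the two images of the shock coincide, and their slope is the one determined by $Z$.
\end{proof}

\section{The Linear Problem on the Strip}\label{s4}

For complex $f$ and real $g,h$ defined on $\Sigma$, consider
\begin{equation}\label{lin}
F_t+iF_\phi=f\ \text{ in }\Sigma,\qquad \Im F=g\ \text{ on }\phi=0,\qquad \Im(e^{-i\chi}F)=h\ \text{ on }\phi=\omega .
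\end{equation}
Functions of $t$ alone are regarded as functions on $\Sigma$. Let $Q_j=(j,j+1)\times(0,\omega)$ and $\overline P(t)=\frac1\omega\int_0^\omega\Re F\,d\phi$.

Fix $\eta=\frac1{32}$ and $(q_0,q_1,q_2)=(16,8,4)$. Given a center $n\in\Z$, put $w(t)=e^{\eta|t-n|}$ and, for $i=0,1,2$,
\[
\|f\|_{\cL_i}=\sup_{j\in\Z}w(j)^{-i}\|f\|_{L^{q_i}(Q_j)},\qquad
\|F\|_{\cX_i}=\|F\|_{\cL_i}+\|\nabla F\|_{\cL_i},\qquad \cY_i=\cL_i\times\cX_i .
\]
The norms with $i=0$ do not depend on $n$, and no constant below depends on $n$. Morrey's inequality gives $|F|\le C\|F\|_{\cX_i}w^i$ on $\overline\Sigma$.

\begin{lemma}\label{linear}
{\rm(i)} Let $q\in\{8,16\}$ and $-\beta_*<\mu<\alpha_*$. Suppose that
\[
\mathsf d_j:=\|f\|_{L^q(Q_j)}+\|g\|_{W^{1,q}(Q_j)}+\|h\|_{W^{1,q}(Q_j)}=O(e^{\mu j})\quad\text{on }\Z .
\]
Then \eqref{lin} has exactly one solution with $\|F\|_{W^{1,q}(Q_j)}=O(e^{\mu j})$ on $\Z$. It satisfies
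\[
\|F\|_{W^{1,q}(Q_j)}\le C\sum_{l}K(j-l)\,\mathsf d_l,\qquad K(j)=\min(e^{\alpha_*j},e^{-\beta_*j}).
\]

{\rm(ii)} Let $\chi=0$, $(f,h)\in\cY_2$, and $g\in\cX_2$. Then \eqref{lin} has exactly one solution $F=\cT(f,h;g)\in\cX_2$ with $\overline P(n)=0$. With $\mathsf D_i=\|(f,h)\|_{\cY_i}+\|g\|_{\cX_i}$,
\[
\|\nabla F\|_{\cL_0}\le C\mathsf D_0,\qquad \|F\|_{\cX_i}\le C\mathsf D_i\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
Put $G=e^{-i\alpha_*\phi}F-i\big((1-\frac\phi\omega)g+\frac\phi\omega h\big)$. Then $G$ is real on both sides of the strip, and
\[
G_t+iG_\phi-\alpha_*G=\tilde f,\qquad \|\tilde f\|_{L^q(Q_j)}\le C\mathsf d_j .
\]
Extend $G$ and $\tilde f$ to the cylinder $\R\times(\R/2\omega\Z)$ by $G(t,-\phi)=\overline{G(t,\phi)}$. The equation persists.

If $\tilde f=0$, the Fourier coefficients of $G$ in $\phi$ are real multiples of $e^{(\alpha_*+k\pi/\omega)t}$, $k\in\Z$. None of these exponents lies in $(-\beta_*,\alpha_*)$, which gives uniqueness in (i). In (ii) only the constant survives, and it is fixed by $\overline P(n)=0$.

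For existence, use the fundamental solution
\[
\Gamma(t,\phi)=\frac{e^{\alpha_*t}}{2\omega\,(e^{\pi(t+i\phi)/\omega}-1)} .
\]
Its only singularity is that of the Cauchy kernel $\frac1{2\pi(t+i\phi)}$. It satisfies $|\Gamma|\le CK(t)$ for $|t|\ge1$, and it has the same reflection symmetry as $G$. So $G=\Gamma*\tilde f$ solves the problem. Young's inequality bounds its $L^q$ norm on each $Q_j$, and the interior Calder\'on--Zygmund estimate on the cylinder bounds its gradient. This proves (i).

If $\chi=0$, the kernel $\Gamma_0=\Gamma+\frac1{2\omega}\mathbf 1_{\{t<0\}}$ decays like $e^{-\pi|t|/\omega}$ and has zero mean in $\phi$. Let $\langle\tilde f\rangle$ be the mean of $\tilde f$ in $\phi$, which is real. Then $G=\Gamma_0*\tilde f+\int_n^t\langle\tilde f\rangle$ is the solution. The first term is estimated as before, and the second directly.
\end{proof}

When $\chi=0$, integrating the real part of \eqref{lin} over $Q_n$ gives
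\begin{equation}\label{mean}
\omega\big(\overline P(n+1)-\overline P(n)\big)=\Lambda(f,h)-\int_n^{n+1}g\,dt,\qquad
\Lambda(f,h):=\int_n^{n+1}h(t,\omega)\,dt+\iint_{Q_n}\Re f .
\end{equation}
Clearly $|\Lambda(f,h)|\le C\|(f,h)\|_{\cY_2}$.

\section{Key Nonlinear Estimates}\label{s5}

Let $\delta>0$ be small and assume $\bar\ve\le\delta^2$. The constants $C$ are independent of $\delta$. We choose $\delta$ first, then $\delta_0$, then $\tau_0$, and finally $\ve_0$.

Fix a smooth odd function $\varrho$ with $0\le\varrho'\le1$, $\varrho(s)=s$ on $[-1,1]$, and $\varrho'=0$ outside $[-2,2]$. Put $\hat s=\delta\varrho(s/\delta)$. The \emph{truncated problem} is \eqref{strip} with $\xi$, $\Re F$, $\Im F$ replaced by their truncations in the arguments of $\cA$, $H$, $J$. It agrees with \eqref{strip} if $|F|\le\delta$. The function $\hat H(\xi,V)=H(\hat\xi,V)$ satisfies
\begin{equation}\label{Hhat}
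|\hat H|\le C\delta^2,\qquad |\hat H_\xi|\le C\delta,\qquad |\hat H_V|+|D^2\hat H|\le C\qquad\text{for }|V|\le C\bar\ve .
\end{equation}

For continuous $F$, the last equation of the truncated problem has exactly one solution with $|d|\le d_0$. Indeed, it is equivalent to
\begin{equation}\label{deq}
d(t)=\int_{-\infty}^te^{t'-t}J\big(\hat\xi(t',\omega),\cV(t',d(t'))\big)\,dt',
\end{equation}
and the right-hand side is a contraction because $|\cV_d|\le C\ve$. We have $|d|+|d'|\le C\delta$ and $|V|+|V'|\le C\ve$. Thus $F$ is the only unknown, and the truncated problem is \eqref{lin} with
\[
(f,h)=\cN(F):=\big(\cA(\phi,\hat F,\hat Z^\flat)\nabla F,\ \hat H(\xi,V)\big).
\]
The operator $\cN$ does not depend on $\tau$. Let $\cK=\{F\in W^{1,16}_{\rm loc}(\overline\Sigma):\|\nabla F\|_{\cL_0}\le\delta\}$. Elements of $\cK$ grow at most linearly, so $\cK\subset\cX_1\subset\cX_2$.

\begin{lemma}\label{lip}
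For $F,F_1,F_2\in\cK$ and $i=0,1,2$,
\[
\|\cN(F)\|_{\cY_0}\le C\delta^2,\qquad \|\cN(F_1)-\cN(F_2)\|_{\cY_i}\le C\delta\|F_1-F_2\|_{\cX_i}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $|\cA|\le C\delta$ and \eqref{Hhat}. For the second, let $D=F_1-F_2$ and $N=\|D\|_{\cX_i}$, so that $|D|\le CNw^i$. Since $\int_{-\infty}^te^{t'-t}w(t')^i\,dt'\le2w(t)^i$, equation \eqref{deq} gives
\[
|d_1-d_2|+|d_1'-d_2'|\le CNw^i,\qquad |V_1-V_2|+|V_1'-V_2'|\le C\ve Nw^i .
\]
Because $w(t-\ell(\phi))\le C\phi^{-\eta}w(t)$, we get $|\hat Z_1^\flat-\hat Z_2^\flat|\le CNw^i\phi^{-i\eta}$. Therefore
\begin{align*}
|f_1-f_2|&\le C\delta|\nabla D|+CNw^i\phi^{-i\eta}|\nabla F_2|,\\
|h_1-h_2|+|\nabla(h_1-h_2)|&\le C\delta|\nabla D|+CNw^i(\delta+|\nabla F_2|).
\end{align*}
Finally, $\phi^{-\eta}\in L^{16}(0,\omega)$. H\"older's inequality gives $\|\phi^{-i\eta}\nabla F_2\|_{L^{q_i}(Q_j)}\le C\delta$ for $i=0,1,2$.
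\end{proof}

The next lemma shows that uniform closeness alone controls the gradient.

\begin{lemma}\label{reg}
Let $F\in C(\overline\Sigma)\cap H^1_{\rm loc}(\Sigma)$ solve the truncated problem. Then $F\in W^{1,16}_{\rm loc}(\overline\Sigma)\cap C^1(\R\times(0,\omega])$, and
$\|\nabla F\|_{\cL_0}\le C(\sup|F|+\bar\ve)$.
\end{lemma}

\begin{proof}
Put $\tilde F=F-ig$ for $\phi<\frac{2\omega}3$, and $\tilde F=e^{-i\chi}F-i\hat H(\xi,V)$ for $\phi>\frac\omega3$. In each case $v=\Im\tilde F$ vanishes on the corresponding side. By \eqref{Hhat},
$\tilde F_t+i\tilde F_\phi=\tilde\cA\nabla\tilde F+\tilde f$ with $|\tilde\cA|\le C\delta$ and $|\tilde f|\le C\bar\ve$. Solving for the gradient of the real part, we find
\begin{equation}\label{div}
(-\partial_\phi,\partial_t)\Re\tilde F=\mathbf a\nabla v+\mathbf e,\qquad\text{hence}\qquad
\operatorname{div}(\mathbf a\nabla v+\mathbf e)=0,
\end{equation}
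with $|\mathbf a-I|\le C\delta$ and $|\mathbf e|\le C\bar\ve$.

Let $\zeta$ be a cutoff function near a boundary point and let $\lambda>0$. The function $\zeta^2(|v|-\lambda)_+\operatorname{sgn}v$ has compact support in $\Sigma$. Testing with it and letting $\lambda\to0$ shows that $v$ is in $H^1$ up to the boundary. Extend $v$ by odd reflection, and apply the following estimate of Meyers \cite{Mey}: if $|\mathbf a-I|$ is small enough, an $H^1$ solution in a disc $B_{2r}$ satisfies
\[
\|\nabla v\|_{L^{16}(B_r)}\le C_r\big(\|v\|_{L^2(B_{2r})}+\|\mathbf e\|_{L^{16}(B_{2r})}\big).
\]
With \eqref{div}, this gives the asserted bound.

In particular, $F$ is locally H\"older continuous. Then so are $d'$ and $V'$, and so are $\mathbf a$ and $\mathbf e$ on $\R\times(0,\omega]$. A weak solution of \eqref{div} with H\"older coefficients has a H\"older gradient in the interior and up to a flat boundary on which it vanishes \cite[Theorem 8.32, Corollary 8.36]{GT}. Hence $v$, and then $F$, is $C^1$ on $\R\times(0,\omega]$.
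\end{proof}

By Lemmas \ref{equiv} and \ref{reg}, we can fix $\delta_0$ so that \emph{every admissible solution satisfies $|F|\le\delta$ and $F\in\cK$}.

\section{Existence, Uniqueness, and Asymptotics Away from Detachment}\label{s6}

\subsection{Proof of Theorem \ref{thm1}(i)}
If $\chi\ne0$, Lemma \ref{linear}(i) applies with $\mu=0$. Send $F\in\cK\cap\cX_0$ to the bounded solution of \eqref{lin} with $(f,h)=\cN(F)$. By Lemma \ref{lip}, the image has norm at most $C\delta^2$, and the map is a contraction of $\cK\cap\cX_0$. Since $\|\cN(0)\|_{\cY_0}\le C\ve$, the fixed point satisfies $\|F\|_{\cX_0}\le C\ve$. By Lemmas \ref{reg} and \ref{equiv}, it gives an admissible solution with the stated bound. Every admissible solution is a fixed point in $\cK\cap\cX_0$, which proves uniqueness.

\subsection{Proof of Theorem \ref{thm1}(ii)--(iii)}
The following lemma allows $\chi=0$ and will be used again in \S\ref{s9}.

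\begin{lemma}\label{weight}
Let $F$ solve \eqref{strip} with $\tau=0$ and $\sup|F|\le C\sqrt\ve$. Let $F_*,V_*,g_*$ be constants of size $O(\ve)$ that satisfy the two boundary conditions in \eqref{strip}. Let $q\in\{8,16\}$ and $\mu_0,\mu\in(-\beta_*,\alpha_*)$, with $\mu_0$ in the closed interval between $0$ and $\mu$. Suppose that
\[
\mathsf u_j:=\|F-F_*\|_{W^{1,q}(Q_j)}=O(e^{\mu_0j}),\qquad
|\cV-V_*|+|\nabla\cV|+|g-g_*|+|g'|\le Ne^{\mu t}.
\]
If $\ve$ is small in terms of $\mu_0$ and $\mu$, then $\mathsf u_j\le CNe^{\mu j}$.
\end{lemma}

\begin{proof}
Let $(f,h)=\cN(F)$ and $h_*=H(\xi_*,V_*)$. Then $W=F-F_*$ solves \eqref{lin} with data $f$, $g-g_*$, $h-h_*$, and
\[
|f|+|h-h_*|+|\nabla h|\le C\sqrt\ve\,(|W|+|\nabla W|)+C(|V-V_*|+|V'|).
\]
The quantities $|V-V_*|+|V'|$ and $|g-g_*|+|g'|$ are both bounded and at most $CNe^{\mu t}$. Hence they are $O(e^{\mu_0t})$, and Lemma \ref{linear}(i) applies with $\mu_0$. It gives
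\[
\mathsf u_j\le C\sqrt\ve\,(K*\mathsf u)_j+CNe^{\mu j}.
\]
For small $\ve$, the positive operator $C\sqrt\ve\,K*$ has norm at most $\frac12$ for both weights $e^{\mu_0j}$ and $e^{\mu j}$. Iterate the inequality. The remainder tends to zero by the bound with $\mu_0$, and the series is at most $2CNe^{\mu j}$.
\end{proof}

For (ii), take $F_*=0$, $V_*=0$, $g_*=0$, $\mu_0=0$, $\mu=-\beta$, and use \eqref{Vw}. We obtain $|F|+|Z|\le CN_\infty(\beta)e^{-\beta t}$. Now $|U-U^\infty(\psi)|\le C|F|$. Also $U^\infty(\psi)-U_0^+$ and $\sigma'-k_0$ are $O(|Z(t)|)$, where $e^t\asymp\psi\asymp x_2$ on the shock. This is \eqref{decay}.

For (iii), take $V_*=U^-(\OO)-U_0^-$ and $g_*=\vartheta(0)$. Since $\sin\chi\ne0$, the implicit function theorem provides $F_*=O(\ve)$. Apply the lemma with $\mu_0=0$ and $\mu=\alpha$.

\subsection{Proof of Theorem \ref{thm1}(iv)}
Here $V=0$, and constants may depend on $\vartheta_1$. Put $\nu=\frac12\min(\alpha_*,\beta_*,1)$, $\alpha=\alpha_*-\frac\nu2$, and $\beta=\beta_*-\frac\nu2$. By Lemma \ref{weight},
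\[
\|F\|_{W^{1,16}(Q_j)}\le Cs\min(e^{\alpha j},e^{-\beta j}).
\]
Hence $|F|+|Z^\flat|\le Cse^{-\nu|t|}\phi^{-\nu}$, and $(f,h)=\cN(F)$ satisfies
\begin{equation}\label{quad}
\|f\|_{L^1(Q_j)}+\sup_{Q_j}|h|\le Cs^2e^{-\nu|j|}\min(e^{\alpha j},e^{-\beta j}).
\end{equation}
For $\lambda\in\{\alpha_*,-\beta_*\}$, let $I_\lambda(t)=\int_0^\omega\Re(e^{-\lambda(t+i\phi)}F)\,d\phi$. Since $\lambda\omega\equiv\chi\pmod\pi$,
\[
I_\lambda'=e^{-\lambda t}\big(\pm h(t,\omega)-g\big)+\int_0^\omega\Re(e^{-\lambda(t+i\phi)}f)\,d\phi .
\]
By \eqref{quad}, the right-hand side is integrable on $\R$, and for small $s$,
\[
I_\lambda(+\infty)-I_\lambda(-\infty)=-s\int_\R e^{-\lambda t}\vartheta_1(e^t)\,dt+O(s^2)\ne0 .
\]
As $F$ is bounded, $I_{\alpha_*}(+\infty)=0$ and $I_{-\beta_*}(-\infty)=0$. So $I_{\alpha_*}(-\infty)$ and $I_{-\beta_*}(+\infty)$ are nonzero, which proves (iv). \qed

\section{Construction of the Reduced Map at Detachment}\label{s7}

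From now on $\chi=0$, so that $\xi=P$. We have $H(P,0)=\Theta(p)-\Theta(p_0)$, and
\[
\kappa:=-\frac{H_{\xi\xi}(0,0)}{2\omega}=\frac{(\rho_0u_0^2)^2|\Theta''(p_0)|}{2\omega m^2}>0 .
\]

\subsection{The map $\Phi_n$}
Fix $n\in\Z$ and $a\in\R$. The set $\cK$ is closed in $\cX_1$. By Lemmas \ref{linear}(ii) and \ref{lip}, the map $F\mapsto a+\cT(\cN(F);g)$ is a contraction of $\cK$ in the $\cX_1$ norm. So the truncated problem has exactly one solution in $\cK$ with $\overline P(n)=a$, and
\begin{equation}\label{grad}
\|\nabla F\|_{\cL_0}\le C\delta^2 .
\end{equation}
Define $\Phi_n(a)=\Phi_n(a,\tau):=\overline P(n+1)$ for this solution.

\begin{lemma}\label{phi}
{\rm(i)} Let $F_1,F_2$ correspond to $(a_1,\tau_1),(a_2,\tau_2)$. Put $a'=a_1-a_2$ and $\tau'=\tau_1-\tau_2$. Then
\begin{align}
\|F_1-F_2-a'\|_{\cX_1}&\le C\delta|a'|+C|\tau'|,\label{d1}\\
\big|\Phi_n(a_1,\tau_1)-\Phi_n(a_2,\tau_2)-a'+\tau'/\omega\big|&\le C\delta(|a'|+|\tau'|).\label{d2}
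\end{align}

{\rm(ii)} Let $|a|\le\delta$, and let $V_*,g_*$ be constants of size $O(\bar\ve)$. Put
\[
\Delta=H(a,V_*)-g_*,\qquad E_n=\sup_{t,d}\,w^{-1}\big(|\cV-V_*|+|\nabla\cV|+|g-g_*|+|g'|\big).
\]
Then
\begin{align}
\|F-a-ig_*\|_{\cX_1}&\le C(|\Delta|+E_n),\label{e1}\\
|\omega(\Phi_n(a)-a)-\Delta|&\le C\delta|\Delta|+CE_n.\label{e2}
\end{align}
\end{lemma}

\begin{proof}
We have $F_1-F_2=a'+\cT(\cN(F_1)-\cN(F_2);\tau')$. By Lemma \ref{lip}, $\|F_1-F_2\|_{\cX_1}\le C(|a'|+|\tau'|)$, and so $\|\cN(F_1)-\cN(F_2)\|_{\cY_1}\le C\delta(|a'|+|\tau'|)$. This gives \eqref{d1}, and with \eqref{mean} it gives \eqref{d2}.

For (ii), let $F_*=a+ig_*\in\cK$. Then $\|\cN(F_*)-(0,H(a,V_*))\|_{\cY_1}\le CE_n$. By Lemma \ref{lip},
\[
\|\cN(F)-(0,g_*)-(0,\Delta)\|_{\cY_1}\le C\delta\|F-F_*\|_{\cX_1}+CE_n .
\]
Since $F-F_*=\cT(\cN(F)-(0,g_*);g-g_*)$, we obtain \eqref{e1}. Then \eqref{mean} gives \eqref{e2}.
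\end{proof}

By \eqref{d2}, $\Phi_n$ is an increasing homeomorphism of $\R$ and is decreasing in $\tau$. An \emph{orbit} is a sequence $(a_n)_{n\in\Z}$ with $a_{n+1}=\Phi_n(a_n)$. Neither $\cK$ nor the truncated problem depends on the center $n$. Hence $F\mapsto(\overline P(n))_{n\in\Z}$ is a bijection from the solutions in $\cK$ onto the orbits.

\subsection{Trapped orbits}
Call an orbit \emph{trapped} if $|a_n|\le\delta$ for all $n$. Taking $V_*=0$ and $g_*=\tau$ in \eqref{e2}, we get
\begin{equation}\label{ric}
\big|\Phi_n(a)-a+\kappa a^2+\tau/\omega\big|\le\tfrac12\big(\kappa a^2+|\tau|/\omega\big)+C\ve\qquad(|a|\le\delta).
\end{equation}
So for $R=C_1\sqrt{\bar\ve}$, with $C_1$ large,
\begin{equation}\label{down}
\Phi_n(a)\le a-\tfrac\kappa4a^2\qquad(R\le|a|\le\delta).
\end{equation}
We take $\tau_0$ and $\ve_0$ so small that $R\le\delta/4$. By monotonicity, the half-lines $(-\infty,R]$, $(-\infty,\frac\delta2]$, and $(-\infty,-\frac\delta2)$ are forward invariant.

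\begin{lemma}\label{trap}
Admissible solutions correspond bijectively to trapped orbits. They satisfy $|a_n|\le R$ and $\|(U,\sigma)\|\le C\sqrt{\bar\ve}$.
\end{lemma}

\begin{proof}
An admissible solution has $F\in\cK$ and $|F|\le\delta$, so its orbit is trapped. Conversely, take a trapped orbit. If $a_n<-R$ for some $n$, then \eqref{down} drives the orbit below $-\delta$. If $a_n>R$, then all earlier terms exceed $R$, and \eqref{down} drives the backward orbit above $\delta$. Hence $|a_n|\le R$ for all $n$. By \eqref{e1} at every center, $\sup|F|\le CR$. For small $\tau_0$ and $\ve_0$, the truncation is therefore inactive, and Lemmas \ref{reg} and \ref{equiv} give an admissible solution.
\end{proof}

Let $I_n$ be the set of values $a_n$ of trapped orbits. Since the maps $\Phi_j$ are increasing homeomorphisms, $I_n$ is empty or a compact interval $[a_n^{\rm w},a_n^{\rm s}]$. In the latter case $(a_n^{\rm w})$ and $(a_n^{\rm s})$ are orbits.

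\subsection{Concavity}

\begin{lemma}\label{concave}
The function $\Phi_n(a)+\frac\kappa2a^2$ is concave on $I_n$.
\end{lemma}

\begin{proof}
Let $F_\pm$ and $F_0$ correspond to $a\pm s$ and $a$ in $I_n$, with $s>0$. Put $F_{\rm m}=\frac12(F_++F_-)$ and $D=\frac12(F_+-F_-)$. By \eqref{d1},
\begin{equation}\label{D}
|D|\le Csw,\qquad |D-s|\le C\delta sw,\qquad \|\nabla D\|_{\cL_1}\le C\delta s .
\end{equation}
For $|r|\le1$, the function $F=F_{\rm m}+rD$ lies in $\cK$, and the truncation is inactive for it. Write $(f,h)=\cN(F)$, and let a dot denote $\partial_r$.

Since $\|\cV\|_{C^3}\le C\ve$ and $D$ is bounded, the implicit function theorem applied to \eqref{deq} shows that $d$ is $C^2$ in $r$. Differentiating \eqref{deq} and arguing as in Lemma \ref{lip}, we get $|\dot d|+|\dot d'|\le Csw$ and $|\ddot d|+|\ddot d'|\le Cs^2w^2$. Consequently,
\[
|\dot V|+|\dot V'|\le C\ve sw,\qquad |\ddot V|+|\ddot V'|\le C\ve s^2w^2 .
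\]
It follows that
\[
|\ddot f|\le Cs^2w^2\phi^{-2\eta}|\nabla F|+Csw\,\phi^{-\eta}|\nabla D| .
\]
By H\"older's inequality and \eqref{D}, $\|\ddot f\|_{\cL_2}\le C\delta s^2$. Next,
\[
\ddot h=H_{\xi\xi}(\Re D)^2+2(\Re D)H_{\xi V}\dot V+H_{VV}(\dot V,\dot V)+H_V\ddot V .
\]
The last three terms are $O(\ve s^2)$ in $\cX_2$. In the first, $H_{\xi\xi}(P,V)=-2\omega\kappa+O(\delta)$ in $\cX_0$, and $(\Re D)^2=s^2+O(\delta s^2)$ in $\cX_2$ by \eqref{D}. Integrating against $1-|r|$ over $[-1,1]$, we find
\[
\big\|\cN(F_+)+\cN(F_-)-2\cN(F_{\rm m})+(0,2\omega\kappa s^2)\big\|_{\cY_2}\le C\delta s^2 .
\]
Now $2(F_{\rm m}-F_0)=\cT(\cN(F_+)+\cN(F_-)-2\cN(F_0);0)$. Lemma \ref{lip} with $i=2$ yields $\|F_{\rm m}-F_0\|_{\cX_2}\le Cs^2$, and then $\|\cN(F_{\rm m})-\cN(F_0)\|_{\cY_2}\le C\delta s^2$. By \eqref{mean},
\[
\Phi_n(a+s)+\Phi_n(a-s)-2\Phi_n(a)\le-2\kappa s^2+C\delta s^2\le-\kappa s^2 .
\]
Since $\Phi_n$ is continuous, the lemma follows.
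\end{proof}

\section{The Threshold and the Classification of Solutions}\label{s8}

We now prove Theorem \ref{thm2}. A \emph{subsolution} is a sequence with $|\underline a_n|\le\frac\delta2$ and $\underline a_{n+1}\le\Phi_n(\underline a_n)$ for all $n$. An orbit is \emph{falling} if $a_j>\frac\delta2$ and $a_l<-\frac\delta2$ for some $j<l$.

\begin{lemma}\label{alt}
{\rm(i)} If $(\underline a_n)$ is a subsolution, then $\underline a_n\in I_n$ for every $n$.

{\rm(ii)} There is no trapped orbit if and only if there is a falling orbit.
\end{lemma}

\begin{proof}
(i) Take the orbit with $a_n=\underline a_n$. Monotonicity and the invariant half-lines give $\underline a_j\le a_j\le\frac\delta2$ for $j\ge n$, and $-\frac\delta2\le a_j\le\underline a_j$ for $j\le n$.

(ii) Orbits do not cross, and trapped orbits stay in $[-R,R]$. So a falling orbit excludes a trapped one. Conversely, consider the set of $a_0$ whose orbit somewhere exceeds $\frac\delta2$, and the set of $a_0$ whose orbit is somewhere below $-\frac\delta2$. Both are open and nonempty. If no orbit is trapped, they cover $\R$, and so they intersect. The corresponding orbit is falling, because $(-\infty,-\frac\delta2)$ is forward invariant.
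\end{proof}

\subsection{The threshold: proof of (i) and (ii)}
By \eqref{d2}, the set of $\tau\in[-\tau_0,\tau_0]$ with a falling orbit is relatively open, and with any $\tau$ it contains all larger ones. If $\tau>C\ve$, then \eqref{ric} shows that $\Phi_n(a)-a$ is bounded above by a negative constant for $|a|\le\delta$, so no orbit is trapped. If $\tau\le-C\ve$, then \eqref{ric} shows that $\underline a_n\equiv0$ is a subsolution. Hence the set is $(\tau_*,\tau_0]$ with $|\tau_*|\le C\ve$. Together with Lemma \ref{trap}, this proves (i).

For two solutions with the same $\tau$ and orbits $(a_n)$, $(\tilde a_n)$, estimate \eqref{d1} gives
\begin{equation}\label{order}
|F-\tilde F-(a_n-\tilde a_n)|\le\tfrac12|a_n-\tilde a_n|\qquad\text{on }\overline{Q_n}.
\end{equation}
So for $e^n\le x_1\le e^{n+1}$, the difference of the wedge pressures has the sign of $a_n-\tilde a_n$ and is comparable to it. In particular, $p_\cW(1)$ is a continuous and strictly increasing function of $a_0\in I_0$. This proves (ii).

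\subsection{Connecting solutions: proof of (iii)}
Let $\tau<\tau_*$, and let $(a_n^*)$ be a trapped orbit for $\tau_*$. By \eqref{d2}, $(a_n^*+s)$ is a subsolution for $\tau$ whenever $|s|\le\tau_*-\tau$. Hence $|I_n|\ge2(\tau_*-\tau)$ for all $n$, and \eqref{order} gives the lower bound for $p^{\rm s}_\cW-p^{\rm w}_\cW$.

Write any other trapped orbit as $a_n=a_n^{\rm w}+\lambda_n|I_n|$ with $0<\lambda_n<1$. By Lemma \ref{concave},
\[
a_{n+1}\ge a^{\rm w}_{n+1}+\lambda_n|I_{n+1}|+\tfrac\kappa2\lambda_n(1-\lambda_n)|I_n|^2 .
\]
Since $|I_{n+1}|\le2|I_n|$, we obtain
\[
\lambda_{n+1}\ge\lambda_n+\tfrac\kappa2(\tau_*-\tau)\lambda_n(1-\lambda_n).
\]
Thus $\lambda_n$ increases from $0$ to $1$. With $\nu=c(\tau_*-\tau)$, we have $\lambda_n=O(e^{\nu n})$ as $n\to-\infty$ and $1-\lambda_n=O(e^{-\nu n})$ as $n\to+\infty$. By \eqref{order}, this proves (iii). It also shows that $F-F^{\rm w}$ and $F-F^{\rm s}$ decay at these rates across the whole strip.

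\subsection{Uniform streams: proof of (iv)}
Let $V=0$ and $\tau<-\sup\vartheta$, so that $g<0$. Suppose that there is a falling orbit, and let $F\in\cK$ be the corresponding solution of the truncated problem. By \eqref{grad}, $P(j,\omega)>0>P(l,\omega)$ for some $j<l$. On the shock, $\theta=\hat H(P,0)\le0$, with equality only where $P=0$.

We first show that $\theta<0$ in $\Sigma$. As in \eqref{div}, $\operatorname{div}(\mathbf a\nabla\theta)=0$ with $|\mathbf a-I|\le C\delta$. The function $\theta_+$ vanishes on both sides of the strip. Test with $e^{-\mu|t|}\theta_+$ and use the Poincar\'e inequality in $\phi$:
\[
\iint_\Sigma e^{-\mu|t|}|\nabla\theta_+|^2\le C\mu\iint_\Sigma e^{-\mu|t|}|\nabla\theta_+|^2<\infty .
\]
For small $\mu>0$ this gives $\theta\le0$. By the strong maximum principle \cite[Theorem 8.19]{GT}, $\theta$ cannot vanish at an interior point.

Hence, for some $\lambda>0$, the function $v=(\theta+\lambda)_+$ vanishes near the bottom and the two vertical sides of the rectangle $[j,l]\times[0,\omega]$. By Lemma \ref{reg}, $F$ is $C^1$ on the support of $v$ in this rectangle. Moreover,
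\[
2(P_t\theta_\phi-P_\phi\theta_t)=|\nabla F|^2-|F_t+iF_\phi|^2\ge0 .
\]
Stokes' theorem now gives
\[
0\le\int_j^l\!\!\int_0^\omega(P_tv_\phi-P_\phi v_t)\,d\phi\,dt=\int_j^l(vP_t)(t,\omega)\,dt
=\int_{P(j,\omega)}^{P(l,\omega)}\big(\hat H(s,0)+\lambda\big)_+\,ds<0,
\]
a contradiction. So a trapped orbit exists for every $\tau<-\sup\vartheta$, and $\tau_*\ge-\sup\vartheta$.

Now assume the additional hypothesis in (iv), and let $g_*=\tau+\sup\vartheta>0$ and $V_*=0$. In Lemma \ref{phi}(ii), $\Delta\le-g_*$ for $|a|\le\delta$, and $E_n\to0$ as $n\to-\infty$. A trapped orbit would satisfy $a_{n+1}\le a_n-g_*/(4\omega)$ for all sufficiently negative $n$, which is impossible. Thus $\tau_*=-\sup\vartheta$. \qed

\begin{remark}
Take a uniform stream and a straight wedge, so that $\ve=0$, and let $\tau<0$. By \eqref{e2}, $\Phi_n(a)-a$ has the sign of $H(a,0)-\tau$. Hence the weak and strong solutions are the two classical oblique shocks, and the square root in Theorem \ref{thm2}(i) is optimal. All other admissible solutions have curved shocks. They tend to the weak state at the vertex, and their flow angle tends to that of the wedge at infinity. This explains why the uniqueness theorems for the weak shock in \cite{FLY} need a condition on the pressure at infinity.
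\end{remark}

\begin{remark}
In general, $\tau_*$ is not determined by the two ends of the wedge. Let $U^-\equiv U_0^-$, and let $\vartheta\in C_c^\infty(0,\infty)$ equal a small $s>0$ on $[e^{-L},e^L]$, with $[\vartheta]_{1,0}\le3s$. For $\tau=-\frac s2$, the wedge is below the detachment angle near the vertex and near infinity. With $g_*=\frac s2$ we have $E_n\le Cse^{-\eta L/2}$ for $|n|\le\frac L2$. For large $L$, \eqref{e2} forces $a_{n+1}\le a_n-\frac{s}{8\omega}$ on this range, so no orbit is trapped. Hence $\tau_*<-\frac s2$.
\end{remark}

\section{Asymptotic Behavior at the Detachment Angle}\label{s9}

We prove Theorem \ref{thm3}. Put $\nu=\min(\alpha,\beta,\eta)$. By Lemmas \ref{trap} and \ref{reg}, admissible solutions satisfy $\|F\|_{\cX_0}\le C\sqrt\ve$. We may therefore decrease $\delta$ in terms of $\nu$, and then $\ve_0$, without affecting Lemma \ref{trap}.

In Lemma \ref{phi}(ii), take $(V_*,g_*)=(0,0)$ for $n\ge0$, and $(V_*,g_*)=(U^-(\OO)-U_0^-,\vartheta(0))$ for $n<0$. By \eqref{Vw}, $E_n\le C\ve_1e^{-\nu|n|}$ in both cases. In particular,
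\begin{equation}\label{plus}
|\Phi_n(a)-a+\kappa a^2|\le\tfrac\kappa2a^2+C_2\ve_1e^{-\nu n}\qquad(n\ge0,\ |a|\le\delta).
\end{equation}

\subsection{Existence: proof of (i)}
Let $n<0$. The function $H(\cdot,V_*)$ attains its maximum $\theta^{\rm d}$ at a point of size $O(\ve_1)$. Hence
\[
\mathfrak m-C(a^2+\ve_1^2)\le\Delta\le\mathfrak m .
\]
If $\mathfrak m<0$, then \eqref{e2} gives $a_{n+1}\le a_n+\mathfrak m/(4\omega)$ for all sufficiently negative $n$ along a trapped orbit. This is impossible.

For the second assertion, put $\underline a_n=A\ve_1\sum_{j\ge n}e^{-\nu|j|}$ with $A\in[A_0,2A_0]$ and $A_0$ a large constant. Then $0<\underline a_n\le CA\ve_1\min(1,e^{-\nu n})$. If $\mathfrak m>C\ve_1^2$ with $C$ large in terms of $A_0$, then $\Delta\ge0$ at $a=\underline a_n$ for $n<0$. For all $n$, \eqref{e2} and \eqref{plus} then give
\[
\Phi_n(\underline a_n)\ge\underline a_n-C\ve_1e^{-\nu|n|}-CA^2\ve_1^2e^{-\nu|n|}\ge\underline a_n-A\ve_1e^{-\nu|n|}=\underline a_{n+1},
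\]
provided that $\ve_1$ is small. So each of these sequences is a subsolution. Since $\mathfrak m>0$ implies $\ve_1>0$, Lemma \ref{alt}(i) shows that $I_0$ contains a nondegenerate interval.

\subsection{The two decay rates: proof of (ii)}
Choose $A$ large and $\delta$ small so that $\frac32\kappa\delta+C_2/A\le1-e^{-\nu/4}$, and put $r_n=A\ve_1e^{-\nu n}$. By \eqref{plus},
\begin{equation}\label{cone}
\Phi_n(a)/a\ge e^{-\nu/4}\qquad(n\ge0,\ r_n<|a|\le\delta).
\end{equation}

\emph{Step 1. Slow orbits.} Suppose that a trapped orbit has $|a_{n_0}|>r_{n_0}$ for some $n_0\ge0$. By \eqref{cone}, the sign of $a_n$ is constant for $n\ge n_0$, and $|a_n|\ge|a_{n_0}|e^{-\nu(n-n_0)/4}$. So $E_n=o(a_n^2)$, and \eqref{plus} gives $a_{n+1}\le a_n-\frac\kappa4a_n^2$ for large $n$. Since the orbit is trapped, the $a_n$ must be positive, and they decrease to $0$.

By \eqref{e1}, $\|F-a_n\|_{\cX_1}\le Ca_n^2$ for large $n$, with center $n$. On $Q_n$ this gives $F=a_n+O(a_n^2)$ and $|Z^\flat|\le Ca_n\phi^{-\eta}$. For $(f,h)=\cN(F)$, we obtain
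\[
\|f\|_{L^1(Q_n)}=O(a_n^3),\qquad h=-\omega\kappa a_n^2+o(a_n^2)\quad\text{on }\overline{Q_n}.
\]
Then \eqref{mean} gives $a_{n+1}=a_n-\kappa a_n^2(1+o(1))$. Thus $1/a_{n+1}-1/a_n\to\kappa$, and $tP\to1/\kappa$ uniformly in $\phi$ as $t\to\infty$. Since $t=\log|\xx|+O(1)$, this is the limit stated in (ii).

\emph{Step 2. Only the weak orbit is fast.} We claim that $|a_n^{\rm w}|\le r_n$ for all $n\ge0$. Otherwise, by Step 1, $a^{\rm w}_{n_0}>r_{n_0}$ for some $n_0\ge0$. Take the orbit through a point $a_{n_0}\in(r_{n_0},a_{n_0}^{\rm w})$. It lies below $(a_n^{\rm w})$. It is positive for $n\ge n_0$ by \eqref{cone}, and so it never enters $(-\infty,-\frac\delta2)$. It is therefore trapped, which contradicts the minimality of $a^{\rm w}_{n_0}$.

For any other trapped orbit, \eqref{d2} gives $a_n-a_n^{\rm w}\ge(1-C\delta)^n(a_0-a_0^{\rm w})$ for $n\ge0$. If $\delta$ is so small that $1-C\delta>e^{-\nu}$, this eventually exceeds $2r_n$. Hence Step 1 applies to that orbit.

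\emph{Step 3. The rate of the weak solution.} By Step 2 and \eqref{e1}, $\|F^{\rm w}\|_{W^{1,8}(Q_n)}=O(e^{-\nu n})$ for $n\ge0$. The same holds for $n<0$ because $F^{\rm w}\in\cX_0$. At $\mathsf T$ we have $(-\beta_*,\alpha_*)=(-\pi/\omega,0)$. So Lemma \ref{weight} applies with $q=8$, $\mu_0=-\nu$, $\mu=-\beta$, and $F_*,V_*,g_*$ all zero. It yields $|F^{\rm w}|\le CN_\infty(\beta)e^{-\beta t}$, and \eqref{decay} follows as in \S\ref{s6}. \qed

\begin{thebibliography}{99}
\small
\bibitem{BX} M. Bae and W. Xiang, Detached shock past a blunt body, arXiv:1909.13281.

\bibitem{CCF1} G.-Q. Chen, J. Chen, and M. Feldman, Transonic flows with shocks past curved wedges for the full Euler equations, \emph{Discrete Contin. Dyn. Syst.} 36 (2016); arXiv:1505.04416.

\bibitem{CCF} G.-Q. Chen, J. Chen, and M. Feldman, Stability and asymptotic behavior of transonic flows past wedges for the full Euler equations, \emph{Interfaces Free Bound.} 19 (2017), 591--626; arXiv:1612.09538.

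\bibitem{CCX} G.-Q. Chen, J. Chen, and W. Xiang, Stability of attached transonic shocks in steady potential flow past three-dimensional wedges, \emph{Comm. Math. Phys.} 387 (2021); arXiv:2005.04192.

\bibitem{GCF} G.-Q. Chen and B. Fang, Stability of transonic shocks in steady supersonic flow past multidimensional wedges, \emph{Adv. Math.} 314 (2017); arXiv:1603.03169.

\bibitem{SC} S. Chen, Stability of transonic shock fronts in two-dimensional Euler systems, \emph{Trans. Amer. Math. Soc.} 357 (2005).

\bibitem{SCF} S. Chen and B. Fang, Stability of transonic shocks in supersonic flow past a wedge, \emph{J. Differential Equations} 233 (2007).

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{Ell} V. Elling, Weak-type bow shocks, arXiv:2611.28698.

\bibitem{Fang} B. Fang, Stability of transonic shocks for the full Euler system in supersonic flow past a wedge, \emph{Math. Methods Appl. Sci.} 29 (2006).

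\bibitem{FLY} B. Fang, L. Liu, and H. Yuan, Global uniqueness of steady transonic shocks in two-dimensional compressible Euler flows, arXiv:1004.2002.

\bibitem{FX} B. Fang and W. Xiang, The uniqueness of transonic shocks in supersonic flow past a 2-D wedge, \emph{J. Math. Anal. Appl.} 437 (2016).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gud} K. G. Guderley, \emph{The Theory of Transonic Flow}, Pergamon, Oxford, 1962.

\bibitem{Kir} K. Kirchg\"assner, Wave-solutions of reversible systems and applications, \emph{J. Differential Equations} 45 (1982).

\bibitem{Kon} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).

\bibitem{Lai} G. Lai, Stability of oblique sonic shocks in steady supersonic potential flow past a wedge, arXiv:2609.30666.

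\bibitem{LNO} I. P. Longo, C. N\'u\~nez, and R. Obaya, Critical transitions in piecewise uniformly continuous concave quadratic ordinary differential equations, arXiv:2110.10145.

\bibitem{Mey} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 17 (1963), 189--206.

\bibitem{Mie} A. Mielke, A reduction principle for nonautonomous systems in infinite-dimensional spaces, \emph{J. Differential Equations} 65 (1986).

\bibitem{YZ} H. Yin and C. Zhou, On global transonic shocks for the steady supersonic Euler flows past sharp 2-D wedges, \emph{J. Differential Equations} 246 (2009).
\end{thebibliography}

\end{document}
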